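\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\par\noindent{\it Subproof}.\ }{\hfill$\lozenge$\par\medskip}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\title{Short proofs for subdivisions in digraphs\\ of large out-degree or large dichromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2016, Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e proved that large minimum out-degree forces a subdivision of any given in-arborescence. We give a short proof that needs only an extremal choice and Hall's theorem. For the $\ell$-branching in-arborescence of depth $k$, it lowers the required out-degree from at least $\ell^{k!}$ to $k(\ell+1)^k$. We also shorten their proof that large minimum out-degree forces three long dipaths between two vertices, and their proof that dichromatic number greater than $4^m(n-1)$ forces a subdivision of every digraph with $n$ vertices and $m$ arcs.
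\end{abstract}

\section{Introduction}

By a theorem of Mader~\cite{Mad67}, a graph of large enough minimum degree contains a subdivision of any prescribed graph. The same statement for digraphs and minimum out-degree $\delta^+$ is false, but Mader proposed an acyclic version. Following~\cite{ACH}, call a digraph $F$ \emph{$\delta^+$-maderian} if there is an integer $d$ such that every digraph $D$ with $\delta^+(D)\geq d$ contains a subdivision of $F$.

\begin{conjecture}[Mader~\cite{Mad85}]
All acyclic digraphs are $\delta^+$-maderian.
\end{conjecture}

As far as we know, this is open even for oriented trees. The main evidence for trees concerns \emph{in-arborescences}, the oriented trees whose arcs all point towards a root. Let $B(0,\ell)$ be a single vertex, and obtain $B(k,\ell)$ from $\ell$ disjoint copies of $B(k-1,\ell)$ by adding an arc from each of their roots to a new root. Every in-arborescence is a subdigraph of some $B(k,\ell)$. For $\ell\geq 2$, put
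\[
f(1,\ell)=\ell,\qquad
f(k,\ell)=\bigl(k(\ell-1)+1\bigr)\,(1+\ell+\dots+\ell^{k-1})\,f(k-1,\ell^k)\quad (k\geq 2).
\]

\begin{theorem}[Aboulker et al.~{\cite[Theorem 23]{ACH}}]\label{thm:old}
For $k\geq 1$ and $\ell\geq 2$, every digraph $D$ with $\delta^+(D)\geq f(k,\ell)$ contains a subdivision of $B(k,\ell)$. In particular, in-arborescences are $\delta^+$-maderian.
\end{theorem}

Their proof takes a maximum packing of in-arborescences, splits some of the roots into many copies, and reroutes these copies with Menger's theorem. It then finds a much wider tree in an auxiliary digraph by induction, prunes it, and lifts it back to $D$. The repeated widening makes $f(k,\ell)\geq \ell^{k!}$.

We know of no other proof of the whole theorem. Liu and Yoo~\cite{LY} obtained a linear bound for in-arborescences of maximum in-degree at most $2$. For larger in-degrees their argument gives butterfly minors, which need not yield subdivisions; see also Erde~\cite{Erde}.

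In Subsection~\ref{sub:arb} we prove Theorem~\ref{thm:old} with the bound $k(\ell+1)^k$. For $\ell\geq2$ this is at most $n^{\log_2 3}\log_2 n$, where $n$ is the order of $B(k,\ell)$. Two ideas are taken from~\cite{ACH}: an extremal packing of in-arborescences bounds certain in-degrees, and roots can be rerouted through vertices of small in-degree. The new point is to let the trees grow to any size, while allowing arcs to enter each tree at only a bounded number of vertices, its \emph{ports}. All trees then live in $D$ itself and $\ell$ never changes, so nothing has to be split, contracted, pruned or lifted. Our rule for merging trees resembles the classical union by rank.

The same argument applies to the \emph{spider} $S^-_{k,\ell}$, which consists of $\ell$ dipaths of length $k$ sharing only their terminal vertex. Hons et al.~\cite{HKK} conjectured that minimum out-degree $k\ell$ forces $S^-_{k,\ell}$ as a subdigraph. They proved a bound linear in $\ell$ for $k=2$, and Gutowski and Kucheriya~\cite{GK} then settled that case. In Subsection~\ref{sub:spider} we obtain a bound linear in $\ell$ for every $k$.

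\medskip

Finally, we shorten the proofs of two other results of~\cite{ACH}, keeping their starting ideas. Subsection~\ref{sub:three} treats three dipaths between two vertices. It starts from a longest fork, as in~\cite{ACH}, but removes the case analysis and improves the bound. (If the return path is dropped, see~\cite{GSS} for a better bound and~\cite{LY} for the optimal one.) Section~\ref{sec:dic} treats the dichromatic number. The original proof is already short there, and the gain is more modest: one partition replaces two nested breadth-first searches, and the bound is unchanged. That theorem has since been extended to paths with lengths in prescribed residue classes~\cite{St}, and given a linear bound for subcubic digraphs~\cite{MS}.

Digraphs are finite and have no loops or parallel arcs. A vertex $u$ \emph{dominates} $v$ if $(u,v)$ is an arc, and a \emph{dipath} is a directed path.

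\section{Subdivisions in digraphs with large minimum out-degree}

\subsection{Subdivisions of in-arborescences}\label{sub:arb}

The only external result we use is the following.

\begin{theorem}[Hall~\cite{Hall}]
Let $G$ be a finite bipartite graph with parts $X$ and $Y$. If every $X'\subseteq X$ has at least $|X'|$ neighbours, then $G$ has a matching covering $X$.
\end{theorem}

Fix $\ell\geq 1$. In this subsection, a \emph{tree} is an in-arborescence contained in the digraph $D$. Its \emph{rank} is the largest $j$ such that it contains a subdivision of $B(j,\ell)$. If $A$ and $A'$ are disjoint trees and the root of $A$ dominates a vertex $w$ of $A'$, then adding this arc to $A\cup A'$ gives a tree with the same root as $A'$. We say that $A$ is \emph{grafted} at $w$. Grafting $\ell$ disjoint trees of rank $j$ at the same vertex $w$ gives a tree of rank at least $j+1$: take a subdivision of $B(j,\ell)$ in each of them, together with the dipath from its root to $w$.

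\begin{theorem}\label{thm:main}
Let $k,\ell\geq 1$. Every digraph $D$ with $\delta^+(D)\geq k(\ell+1)^k$ contains a subdivision of $B(k,\ell)$.
\end{theorem}

\begin{proof}
Suppose not, so that all trees have rank less than $k$. Put $q=\ell+1$. An \emph{$h$-system} is a nonempty family $\F$ of vertex-disjoint trees of rank at least $h$, with some of their vertices marked as \emph{ports}, such that
\begin{enumerate}[(a)]
\item each tree of $\F$ of rank $j$ contains at most $q^j$ ports;
\item the root of each tree of $\F$ dominates more than $k(q^k-q^h)$ ports.
\end{enumerate}
The one-vertex trees, with every vertex a port, form a $0$-system, and there is no $k$-system. Choose an $h$-system $\F$ with $h$ maximum and, subject to this, with $|\F|$ minimum. From now on, a \emph{root} is the root of a member of $\F$. Call the members of rank $h$ and their ports \emph{low}, and the other members and their ports \emph{high}. Put
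\[
m=k\ell q^h=k(q^{h+1}-q^h).
\]

\begin{claim}\label{cl:low}
For each low tree $A$, at most $m$ arcs go from roots to ports of $A$.
\end{claim}
\begin{subproof}
Otherwise, by (a), some port $w$ of $A$ is dominated by more than $k\ell$ roots. At least $k\ell$ of them belong to trees other than $A$, and $\ell$ of these trees have the same rank $j\geq h$. Graft these $\ell$ trees at $w$, keeping all ports. The resulting tree has rank at least $j+1$ and at most $\ell q^j+q^h\leq q^{j+1}$ ports, and no new root appears. We obtain an $h$-system with fewer trees, a contradiction.
\end{subproof}

Since $h<k$, every root dominates more than $m$ ports by (b). If all trees of $\F$ were low, there would be more than $m|\F|$ arcs from roots to low ports, contrary to Claim~\ref{cl:low}. So $\F$ contains a high tree.

Call a tree of $\F$ \emph{needy} if its root dominates at least $m$ low ports. The roots of any $s$ needy trees send at least $ms$ arcs to low ports, and by Claim~\ref{cl:low} these arcs enter at least $s$ low trees. Hall's theorem therefore gives an injection $\sigma$ from the needy trees to the low trees such that the root of $A$ dominates a port of $\sigma(A)$, for every needy $A$.

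For each high tree $A$, follow the sequence $A,\sigma(A),\sigma^2(A),\dots$ up to the first tree that is not needy. As $\sigma$ is injective and has no high tree in its image, no tree occurs twice in one sequence or occurs in two sequences. In particular, the sequences are finite. Turn each sequence into a single tree by grafting each term onto the next, and keep only the high ports as ports.

The new trees are disjoint, and there is at least one. Each contains a high tree and has only the ports of that tree, so it has rank at least $h+1$ and satisfies (a). Its root is that of a tree that is not needy, and hence dominates more than
\[
k(q^k-q^h)-m=k(q^k-q^{h+1})
\]
high ports. This is an $(h+1)$-system, contradicting the choice of $h$.
\end{proof}

Theorem~\ref{thm:old} follows with its stated bound. For $k=1$, it only asks for a vertex of in-degree at least $\ell$, which exists by averaging. For $k,\ell\geq 2$, we have $f(k-1,\ell^k)\geq \ell^k$, and so
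\[
f(k,\ell)\ \geq\ k\,(2^k-1)\,\ell^k\ \geq\ k\,(3\ell/2)^k\ \geq\ k(\ell+1)^k .
\]

\subsection{Better bounds for spiders}\label{sub:spider}

The branching may vary with the level. Given positive integers $\ell_1,\dots,\ell_k$, let $B_0$ be a single vertex, and obtain $B_j$ from $\ell_j$ disjoint copies of $B_{j-1}$ by adding an arc from each of their roots to a new root. Put $p_j=\prod_{i=1}^{j}(\ell_i+1)$, so that $p_0=1$, and $L=1+\sum_{i=1}^k(\ell_i-1)$.

\begin{proposition}\label{prop:gen}
Every digraph $D$ with $\delta^+(D)>L(p_0+\dots+p_{k-1})$ contains a subdivision of $B_k$.
\end{proposition}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:main}, defining the rank by means of the trees $B_j$. Use the bound $p_j$ in (a), the bound $L(p_h+\dots+p_{k-1})$ in (b), and $m=Lp_h$. If Claim~\ref{cl:low} fails, then some port of $A$ is dominated by the roots of at least $L$ other trees. By the definition of $L$, there is a $j$ with $h\leq j<k$ such that $\ell_{j+1}$ of these trees have rank $j$. Grafting them at this port gives a tree of rank at least $j+1$ with at most $\ell_{j+1}p_j+p_h\leq p_{j+1}$ ports, a contradiction as before. The rest of the proof is unchanged.
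\end{proof}

For the sequence $(1,\dots,1,\ell)$ we have $B_k=S^-_{k,\ell}$, $L=\ell$, and $p_j=2^j$ for $j<k$. Every subdivision of $S^-_{k,\ell}$ contains $S^-_{k,\ell}$, which gives the following.

\begin{corollary}
Every digraph $D$ with $\delta^+(D)>(2^k-1)\ell$ contains $S^-_{k,\ell}$ as a subdigraph.
\end{corollary}

\subsection{Three dipaths between two vertices}\label{sub:three}

\begin{theorem}\label{thm:three}
Let $k_1,k_2\geq 2$ and $k_3\geq 1$, and let $D$ be a digraph with $\delta^+(D)\geq 2k_1+2k_2+k_3-5$. Then $D$ contains distinct vertices $x,y$ and three internally disjoint dipaths: two from $x$ to $y$, of lengths at least $k_1$ and $k_2$, and one from $y$ to $x$, of length at least $k_3$.
\end{theorem}

\begin{proof}
A \emph{fork} consists of a dipath $Q$ with more than $k_3$ vertices that ends at some vertex $x$, and two dipaths $R_1,R_2$ of lengths $k_1-1$ and $k_2-1$ that start at $x$, the three being otherwise disjoint. A fork with $k_1+k_2+k_3-1$ vertices can be built greedily. Choose a fork with $Q$ longest. Let $P$ be $Q$ without its last $k_3$ vertices, let $p$ be the last vertex of $P$, and let $Z$ be the set of the $k_1+k_2+k_3-2$ vertices of the fork outside $P$. Let $b_i$ be the last vertex of $R_i$.

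We claim that each $b_i$ can reach $P$ in $D-(Z\setminus\{b_i\})$. Suppose not. Grow two dipaths of lengths $k_1-1$ and $k_2-1$ from $b_i$, one new vertex outside $Z$ at a time. The vertex being extended has no out-neighbour in $P$, and it must avoid at most $|Z|+(k_1+k_2-3)-1<\delta^+(D)$ other vertices. So the process succeeds. Together with $Q\cup R_i$, the two dipaths form a fork with a longer first dipath, a contradiction.

Going from $b_i$ to $P$ and then along $P$, we get a $(b_i,p)$-dipath $W_i$ that meets $Z$ only in $b_i$. Let $y$ be the first vertex of $W_1$ that lies on $W_2$; then $y\notin Z$. The required dipaths are $R_1\cup W_1[b_1,y]$, $R_2\cup W_2[b_2,y]$ and $W_2[y,p]\cup Q[p,x]$.
\end{proof}

For $k_1\geq k_2$, the bound in~\cite[Theorem 28]{ACH} is $3k_1+2k_2+k_3-5$. Theorem~\ref{thm:three} implies that result whenever $k_1\geq 2$: if $k_2=1$, apply it with $k_2=2$ and note that $2k_1+k_3-1\leq 3k_1+k_3-3$.

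\section{Subdivisions in digraphs with large dichromatic number}\label{sec:dic}

A \emph{$c$-dicolouring} of $D$ is a colouring of its vertices with $c$ colours and no monochromatic directed cycle. The \emph{dichromatic number} $\dic(D)$ is the least $c$ for which one exists. As in~\cite{ACH}, we use the parities of distances, but we measure the distances to and from a single vertex at the same time.

\begin{theorem}[Aboulker et al.~{\cite[Theorem 32]{ACH}}]
Let $F$ be a digraph with $n$ vertices and $m$ arcs. Every digraph $D$ with $\dic(D)>4^m(n-1)$ contains a subdivision of $F$.
\end{theorem}

\begin{proof}
We use induction on $m$. If $m=0$, it suffices that $D$ has at least $n$ vertices. Otherwise, let $(x,y)$ be an arc of $F$ and put $c=4^{m-1}(n-1)$. Every directed cycle lies in one strong component, so we may assume that $D$ is strongly connected. Fix a vertex $u$ and partition $V(D)$ into the \emph{cells}
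\[
X_{i,j}=\{v : \dist(u,v)=i \text{ and } \dist(v,u)=j\}.
\]
Suppose that each cell has a $c$-dicolouring, and add to the colour of each vertex the parities of $i$ and $j$. Along an arc, $i$ rises by at most $1$ and $j$ falls by at most $1$. Hence, along a monochromatic arc, $i$ cannot rise and $j$ cannot fall. A monochromatic directed cycle would thus stay in one cell, which is impossible. This gives $\dic(D)\leq 4c$, a contradiction.

So some cell $X$ induces a digraph of dichromatic number greater than $c$. By induction, it contains a subdivision $S$ of $F-(x,y)$. Let $x'$ and $y'$ be the vertices of $S$ representing $x$ and $y$. A shortest $(x',u)$-dipath meets $X$ only in $x'$, and a shortest $(u,y')$-dipath meets $X$ only in $y'$. Their union contains an $(x',y')$-dipath with no internal vertex in $X$, and adding it to $S$ gives a subdivision of $F$.
\end{proof}

\end{document}
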